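\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fe}{\mathfrak{e}}
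\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inv}{inv}

\title{$E_6$-monodromy from nodal cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"amer, Litt and Maculan showed that the middle cohomology of the Fano surface of a varying cubic threefold, twisted by a character of sufficiently large finite order, has monodromy group $E_6$ and determines the character. We give a short proof by letting the cubic acquire a node. It applies to every character of order at least three, which is the optimal range.
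\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Serre asked whether exceptional groups can be Galois groups of motives \cite[\S8.8]{Serre}. A geometric form of this question asks for families of varieties whose cohomology contains a local system with a prescribed exceptional monodromy group. The last open case, that of $E_6$, was settled by Kr\"amer, Litt and Maculan \cite{KLM} using the lines on cubic threefolds. For their local systems, earlier results show that the connected monodromy group is contained in $E_6$. The difficulty is to prove equality and to tell the local systems apart, and they do both by a study of the second derivative of the period map. The purpose of this paper is to obtain both from the topology of a single degeneration.

\subsection{Main result}\label{sec:main}

Let $S$ be a smooth irreducible complex variety, $\cE$ a vector bundle of rank five on $S$, and $\cY\subset\bbP(\cE)$ a family of smooth cubic threefolds defined by a section of $\Sym^3\cE^\vee$. We assume that it is \emph{versal}, meaning that $S$ dominates the moduli stack of cubic threefolds. Write $\pi\colon\cF\to S$ for the family of Fano surfaces of lines, and fix $s\in S$.

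A rank one local system $\bbL$ of finite order on $\cF$ gives a local system
\[ \bbV:=\rR^2\pi_*\bbL \]
on $S$. Let $\rho_s\colon\pi_1(S,s)\to\GL(\bbV_s)$ be its monodromy, and $M_s^\circ$ the identity component of the Zariski closure of the image. The \emph{invariant trace field} $\inv(\rho_s)$ is the intersection, over all subgroups $\Gamma\subset\pi_1(S,s)$ of finite index, of the fields generated by the traces of $\rho_s(\Gamma)$.

\begin{maintheorem}
For every versal family of smooth cubic threefolds:
\begin{enumerate}
\item If $\bbL|_{\cF_s}$ has order $n\ge3$, then
\[ (M_s^\circ,\bbV_s)\simeq(E_6,V)\qquad\text{and}\qquad\inv(\rho_s)=\bbQ(e^{2\pi i/n}), \]
with $V$ an irreducible representation of dimension $27$.
\item Let $\bbL_1,\bbL_2$ be two local systems as in \textup{(1)}. If $\rR^2\pi_*\bbL_1\simeq\rR^2\pi_*\bbL_2$, then $\bbL_1|_{\cF_s}\simeq\bbL_2|_{\cF_s}$.
\end{enumerate}
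\end{maintheorem}

This is the main theorem of \cite{KLM}, with their unspecified bound $n\ge n_0$ replaced by $n\ge3$. They observe that (1) fails for $n=2$ because of self-duality, so the bound cannot be lowered.

\subsection{Previous work}

The argument builds on the following sources.

\begin{itemize}
\item \emph{The upper bound.} The inclusion $M_s^\circ\subset E_6$ follows from Kr\"amer's computation of the Tannaka group of the Fano surface \cite{Kramer} and a lemma of Lawrence and Sawin \cite{LS}, see also \cite{JKLM}. We use these two results exactly as \cite{KLM} does. We also follow \cite{KLM} in deducing the trace field from~(2). No result of that paper is used.\smallskip

\item \emph{Curves.} Looijenga \cite{Looijenga} determined the monodromy of unramified abelian covers of curves and proved that it is arithmetic. Landesman, Litt and Sawin \cite{LLS} computed the connected monodromy of nonabelian covers in large genus, by the method later adapted in \cite{KLM}. We need only an easy case of Looijenga's results, which we prove from scratch in Section~\ref{sec:curves}.\smallskip

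\item \emph{Cubics.} The Fano surface of a nodal cubic was described by Clemens and Griffiths \cite{CG}, see also van der Geer and Kouvidakis \cite{GK}. The monodromy group of the ordinary cohomology of cubic threefolds was found by Beauville \cite{Beauville}. A different degeneration, to hyperelliptic Jacobians, is suggested in \cite[rem.~3]{Kramer} as a way to bound the Tannaka group from below.
\end{itemize}

\subsection{Ideas of the proof}

When the cubic acquires a node, its Fano surface becomes the symmetric square of a curve $C$ of genus four, glued to itself along two copies of $C$. We can choose the degeneration so that $\bbL$ extends over the singular surface and has the same order on $C$. The fiber of $\bbV$ then breaks into pieces of dimensions
\[ 27=6+15+6, \]
the outer two being $W=\rH^1(C,\bbL)$. The action of the mapping class group of $C$ on $W$ determines $\bbL|_C$, and this gives (2).

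The same action produces a copy of $\fsl_6$ in $\Lie M_s^\circ$ which commutes with the loop around the nodal cubic. A proper semisimple subalgebra of $\fe_6$ contains at most one copy of $\fsl_6$. So if $M_s^\circ\neq E_6$, this one copy commutes with the loops around all such degenerations. But one of these loops is obtained by letting $C$ itself acquire a node. It acts on $W$ by a nontrivial transvection, a contradiction.

This replaces the reconstruction functor of \cite{KLM}, the global generation theorem and its appeal to Manin--Mumford, the computations with the Jacobian ring and with lines of second type, and the branching rules for the maximal subgroups of $E_6$.

\section{Twisted cohomology of a curve of genus four}\label{sec:curves}

\subsection{Statement}

By a \emph{character} of a connected space $X$ we mean a homomorphism $\chi\colon\rH_1(X,\bbZ)\to\bbC^\times$ of finite order. We write $L_\chi$ for the associated local system. A homeomorphism $f$ fixing $\chi$ acts on $\rH^\bullet(X,L_\chi)$ once we choose an isomorphism $f^*L_\chi\simeq L_\chi$, and this choice is unique up to a scalar. So the stabilizer of $\chi$ in the mapping class group acts \emph{projectively}. Two projective representations of finite index subgroups of a group are \emph{virtually isomorphic} if a linear isomorphism intertwines them, up to scalars, on a common subgroup of finite index. We identify $\Lie\PGL(W)$ with $\fsl(W)$.

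Let $C$ be a closed oriented surface of genus four and $\Mod$ its mapping class group; see \cite{FM} for the basic facts used below. For a nontrivial character $\psi$ of $C$, the cohomology of $L_\psi$ is concentrated in degree one. Hence
\[ W_\psi:=\rH^1(C,L_\psi) \]
is a six-dimensional projective representation of the stabilizer $\Mod_\psi$.

\begin{proposition}[cf.~\cite{Looijenga}]\label{prop:curves}
Let $\psi,\psi'$ be characters of $C$ of order at least three.
\begin{enumerate}
\item There is a nonseparating simple closed curve $c$ such that $\psi(c)=1$, the restriction of $\psi$ to $c^\perp\subset\rH_1(C,\bbZ)$ has order at least three, and the Dehn twist $T_c$ is nontrivial in $\PGL(W_\psi)$.
\item Every finite index subgroup of $\Mod_\psi$ has Zariski dense image in $\PGL(W_\psi)$.
\item If $W_\psi$ and $W_{\psi'}$ are virtually isomorphic, then $\psi=\psi'$.
\end{enumerate}
\end{proposition}

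\subsection{Proof of Proposition \ref{prop:curves}}

We first compute the eigenvalues of a bounding pair map.

\begin{lemma}\label{lem:pair}
For each primitive $a\in\rH_1(C,\bbZ)$ there is $\phi_a\in\Mod$, acting trivially on $\rH_1(C,\bbZ)$, whose eigenvalues on $W_\psi$ are proportional to $(\psi(a),\psi(a),1,1,1,1)$ for every $\psi\ne1$.
\end{lemma}

\begin{proof}
Choose two disjoint open annuli, with cores in the class $a$, whose complement consists of a surface $C_1$ of genus one and a surface $C_2$ of genus two. Let $\phi_a$ be the product of opposite Dehn twists in these annuli. It acts trivially on homology. Lift it to $L_\psi$ so that it is the identity over $C_2$. An arc crossing one annulus is changed by $\pm a$, so over $C_1$ the lift is the scalar $\psi(a)^{\pm1}$. The sign does not depend on $\psi$, and we make it positive by inverting $\phi_a$ if necessary. Consider the exact sequence
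\[ \rH^1(C,C_1\sqcup C_2;L_\psi)\longrightarrow W_\psi\longrightarrow\rH^1(C_1,L_\psi)\oplus\rH^1(C_2,L_\psi). \]
By duality, the cohomology of the pair is the homology of the annuli with coefficients in $L_\psi$. If $\psi(a)\ne1$, it vanishes in all degrees. The second arrow is then an isomorphism onto a sum of spaces of dimensions $2$ and $4$, as required. If $\psi(a)=1$, then $\phi_a$ acts trivially on both outer terms, so it is unipotent on $W_\psi$.
\end{proof}

(1) We can write $\psi=\zeta^{\langle a,-\rangle}$ with $a$ primitive and $\zeta$ a root of unity of the same order as $\psi$. Represent $a$ by a curve in a one-holed torus $C''\subset C$, and let $C'$ be the complementary surface of genus three. Then $\psi$ is trivial on $C'$ and takes the value $\zeta$ on $C''$. The restriction
\[ W_\psi\longrightarrow\rH^1(C',\bbC) \]
is surjective because $\rH^2(C,C';L_\psi)\simeq\rH_0(C'',L_\psi)=0$, hence bijective by dimension. So the mapping classes supported in $C'$ act on $W_\psi$ as they do on $\rH^1(C',\bbC)$, with image $\Sp_6(\bbZ)$. Any nonseparating curve $c\subset C'$ satisfies (1).

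\smallskip
(2) Let $\mathfrak g\subset\fsl_6$ be the Lie algebra of the Zariski closure of the image of $\Mod_\psi$. It does not change on passing to a finite index subgroup, and we have just seen that it contains $\fsp_6$. As the $\fsp_6$-module $\fsl_6/\fsp_6$ is irreducible, $\mathfrak g$ is $\fsp_6$ or $\fsl_6$. In the first case $\Mod_\psi$ normalizes $\fsp_6$ and so acts by symplectic similitudes. By Lemma~\ref{lem:pair}, the multiset $(\zeta,\zeta,1,1,1,1)$ is then stable under $x\mapsto\lambda/x$ for some $\lambda$. Comparing multiplicities gives $\lambda=1$ and $\zeta^2=1$, which is excluded.

\smallskip
(3) A virtual isomorphism gives two homomorphisms $\rho,\rho'\colon\Mod_\psi\cap\Mod_{\psi'}\to\PGL_6(\bbC)$ which agree on a normal subgroup $\Gamma$ of finite index. For every $\gamma$, the element $\rho(\gamma)^{-1}\rho'(\gamma)$ centralizes $\rho(\Gamma)$, so it is trivial by (2). Taking $\gamma=\phi_a$ and comparing eigenvalues, we get $\psi(a)=\psi'(a)$ for all primitive~$a$. \qed

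\section{The surface of lines on a nodal cubic threefold}\label{sec:nodal}

\subsection{Main results}\label{sec:setup}

Let $U$ be the space of cubic forms in $x_0,\dots,x_4$ defining smooth threefolds. Let $B$ be the space of pairs $b=(Q,G)$ of a nondegenerate quadratic form and a cubic form in $x_1,\dots,x_4$ such that $C_b=\{Q=G=0\}\subset\bbP^3$ is a smooth complete intersection, hence a canonical curve of genus four. Consider the cubics
\[ Y_{b,t}\colon\quad t\,x_0^3+x_0\,Q+G=0. \]
The only singularity of $Y_{b,0}$ is an ordinary node at $o=[1:0:0:0:0]$, which is smoothed by $t$. Choose a continuous function $\epsilon\colon B\to\bbR_{>0}$ such that $Y_{b,t}$ is smooth for $0<|t|\le\epsilon(b)$. Fix a base point $b\in B$, put $C=C_b$ and $Y=Y_{b,\epsilon(b)}$, and let $F$ be the Fano surface of $Y$. With these base points, set $P=\pi_1(B)$ and $\Pi=\pi_1(U)$. The map $B\times S^1\to U$ given by $|t|=\epsilon$ and the family of curves over $B$ yield
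\[ j\colon P\to\Pi,\qquad\tau\in\Pi,\qquad\mu\colon P\to\Mod, \]
where $\tau$ is the class of the circle. By construction, \emph{$\tau$ commutes with $j(P)$}.

The group $\Lambda=\rH_1(F,\bbZ)$ is torsion free \cite{Collino}. The universal line identifies it $\Pi$-equivariantly with $\rH_3(Y,\bbZ)$, a unimodular symplectic lattice of rank ten \cite[th.~11.19]{CG}. We recall some Lefschetz theory \cite[ch.~2--3]{Voisin}. The loop $\tau$ is a \emph{meridian}: it bounds a disc meeting the discriminant once, transversally. All meridians are conjugate in $\Pi$. On $\Lambda$ we have
\[ \tau(x)=x\pm\langle x,\delta\rangle\,\delta, \]
and the vanishing cycle $\delta$ is primitive because its orbit spans $\Lambda$.

For a character $\chi$ of $F$, let $\Pi_\chi\subset\Pi$ be its stabilizer and $P_\chi=j^{-1}(\Pi_\chi)$. These subgroups have finite index. Parallel transport defines a projective representation
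\[ \rho_\chi\colon\Pi_\chi\longrightarrow\PGL(V_\chi),\qquad V_\chi:=\rH^2(F,L_\chi). \]
Transport along any $g\in\Pi$ identifies $V_\chi$ with $V_{g\chi}$, where $g\chi=\chi\circ g^{-1}$, and takes $\rho_\chi(\gamma)$ to $\rho_{g\chi}(g\gamma g^{-1})$. We call $\chi$ \emph{adapted} if $\chi(\delta)=1$ and the induced character $\bar\chi$ of $\delta^\perp/\bbZ\delta$ has order at least three.

\begin{theorem}\label{thm:filtration}
There is a $P$-equivariant identification $\delta^\perp/\bbZ\delta\simeq\rH_1(C,\bbZ)$ with the following property. If $\chi$ is adapted, then $\rH^i(F,L_\chi)=0$ for $i\ne2$, and $V_\chi$ has a $P_\chi$-stable filtration whose graded pieces, as projective representations, are
\[ W_{\bar\chi},\qquad\Alt^2\,W_{\bar\chi^{-1}},\qquad W_{\bar\chi}. \]
Here $P$ acts through $j$ on objects attached to $F$, and through $\mu$ on those attached to $C$.
\end{theorem}

\begin{proposition}\label{prop:twists}
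The homomorphism $\mu$ is surjective. For each nonseparating simple closed curve $c\subset C$ there is $p\in P$ such that $\mu(p)=T_c$ and $j(p)$ is conjugate to $\tau$.
\end{proposition}

\begin{proposition}\label{prop:adapted}
Let $\chi_1,\chi_2$ be characters of $F$ of order at least three. There is $g\in\Pi$ such that $g\chi_1$ and $g\chi_2$ are both adapted, and such that $\overline{g\chi_1}=\overline{g\chi_2}$ only if $\chi_1=\chi_2$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:filtration}}

Let $F_0$ be the surface of lines on $Y_{b,0}$. Its structure is classical, see \cite{CG} and \cite[\S2]{GK}. The lines through $o$ form a copy of $C$ in $F_0$. Sending two of them to the residual line in the plane that they span gives the normalization
\[ \nu\colon\Sym^2C\longrightarrow F_0. \]
Let $|D_1|,|D_2|$ be the two pencils of degree three cut on $C$ by the rulings of the quadric. The embeddings $\gamma_i\colon C\to\Sym^2C$ defined by $\gamma_i(z)\in|D_i-z|$ have disjoint images, and $\nu$ is the quotient map which glues $\gamma_1(z)$ and $\gamma_2(z)$ to the point $z\in C\subset F_0$.

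The family of Fano surfaces of the $Y_{b,t}$ is smooth at lines which avoid the singular locus of the cubic \cite{AK}. Along $C$ it has the local form $t=xy$. We recall why, since we need this with $b$ as a parameter. A line close to one through $o$ is spanned by $(0,v)$ and $(1,w)$ with $w$ small, in a chart such as $v_1=1$, $w_1=0$. It lies on $Y_{b,t}$ exactly when
\[ G(v)=0,\quad Q(v)+\rd G_v(w)=0,\quad\rd Q_v(w)+\rd G_w(v)=0,\quad t=-Q(w)-G(w). \]
The first three equations have independent differentials along $C=\{w=0\}$. In the smooth threefold that they define, the normal space to $C$ is $\ker(\rd Q_v)/\bbC v$, and $Q$ is nondegenerate on this plane. The Morse lemma with parameters now gives $t=xy$.

The total space over the disc $|t|\le\epsilon(b)$ therefore retracts onto $F_0$. The resulting specialization map $r\colon F\to F_0$ is a homeomorphism over $F_0\smallsetminus C$ and a circle bundle over $C$. This bundle is orientable, because the two branches of $F_0$ along $C$ are globally distinct. Thus
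\begin{equation}\label{eq:nearby}
r_*\bbZ=\bbZ,\qquad\rR^1r_*\bbZ\simeq\bbZ_C,\qquad\rR^ir_*\bbZ=0\quad(i\ge2).
\end{equation}

\emph{First homology.} Identify $\rH_1(\Sym^2C,\bbZ)=\rH_1(\Pic^2C,\bbZ)=\rH_1(C,\bbZ)$. Both $\gamma_i$ then induce $-1$. By Mayer--Vietoris, the inclusion $C\subset F_0$ gives an exact sequence
\[ 0\longrightarrow\rH_1(C,\bbZ)\longrightarrow\rH_1(F_0,\bbZ)\longrightarrow\bbZ\longrightarrow0, \]
whose first term is also the image of $\nu_*$. As $r$ has connected fibers, $r_*\colon\Lambda\to\rH_1(F_0,\bbZ)\simeq\bbZ^9$ is onto. Its kernel has rank one and contains $(\tau-1)\Lambda=\bbZ\delta$, so it equals $\bbZ\delta$. A class in the image of $\nu_*$ is represented by a loop avoiding $C$. The family is trivial near such a loop, so the class has a $\tau$-invariant lift to $\Lambda$. Hence $\rH_1(C,\bbZ)\subset\delta^\perp/\bbZ\delta$. Both are saturated of rank eight in $\Lambda/\bbZ\delta$, so they are equal.

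\smallskip
\emph{Twisted cohomology.} If $\chi$ is adapted, then $L_\chi=r^*L_0$ for a local system $L_0$ on $F_0$ with $L_0|_C=L_{\bar\chi}$. The pullback of $\nu^*L_0$ to $C\times C$ is $L_{\bar\chi^{-1}}\boxtimes L_{\bar\chi^{-1}}$. Taking invariants in the K\"unneth formula, we see that the cohomology of $\nu^*L_0$ is $\Alt^2W_{\bar\chi^{-1}}$, placed in degree two. The exact sequence
\[ 0\longrightarrow L_0\longrightarrow\nu_*\nu^*L_0\longrightarrow L_0|_C\longrightarrow0 \]
then shows that $L_0$ has cohomology only in degree two, and gives
\begin{equation}\label{eq:first}
0\longrightarrow W_{\bar\chi}\longrightarrow\rH^2(F_0,L_0)\longrightarrow\Alt^2W_{\bar\chi^{-1}}\longrightarrow0.
\end{equation}
By \eqref{eq:nearby}, the only nonzero terms of the Leray spectral sequence for $r$ and $L_\chi$ are $E_2^{2,0}$ and $E_2^{1,1}$. So $L_\chi$ also has cohomology only in degree two, and we get
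\begin{equation}\label{eq:second}
0\longrightarrow\rH^2(F_0,L_0)\longrightarrow V_\chi\longrightarrow W_{\bar\chi}\longrightarrow0.
\end{equation}

\emph{Equivariance.} The normalization and the local form $t=xy$ exist in families over $B$. Therefore the maps on $\rH_1$ and the sequences \eqref{eq:first} and \eqref{eq:second} are compatible with parallel transport along paths in $B$. A loop in $P_\chi$ carries $L_0$ to an isomorphic local system, and one choice of isomorphism gives compatible automorphisms of all the terms. If the loop exchanges the two branches, the actions on the two copies of $W_{\bar\chi}$ are multiplied by $-1$, which does not affect the projective representations. \qed

\subsection{Proof of Proposition \ref{prop:twists}}

The curves $C_b$ are exactly the nonhyperelliptic curves of genus four whose canonical model lies on a smooth quadric. They form the complement of a proper analytic subset in Teichm\"uller space, and this complement is connected. Over it, the choices of projective coordinates for the canonical model and of equations $Q,G$ form a bundle with connected fibers. The total space of this bundle is the covering of $B$ which parametrizes markings of $C_b$. Since this covering is connected, $\mu$ is surjective.

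All nonseparating curves are equivalent under $\Mod$. Conjugating in $P$, we may thus prove the second claim for a single $c$. Fix $Q$, and choose $G_0$ such that the curve $\{Q=G_0=0\}$ has exactly one singular point $v$, an ordinary node. This curve is irreducible, since it has bidegree $(3,3)$ and only one node. Choose $G_1$ with $G_1(v)\ne0$ and put $b(u)=(Q,G_0+uG_1)$. A small circle $|u|=\eta$, joined to the base point, defines $p\in P$ such that $\mu(p)$ is a Dehn twist about a nonseparating curve.

Near a point of the quadric we can use $Q$ as a local coordinate $y$ and write $G_0=G_0|_{y=0}+yG'$. Then
\[ x_0Q+G_0=(x_0+G')\,y+G_0|_{y=0}. \]
So $Y_{b(0),0}$ has exactly two singular points, namely $o$ and an ordinary node $o'$ lying over $v$. Near this cubic the discriminant consists of two smooth branches, whose tangent hyperplanes are the forms vanishing at $o$ and at $o'$ respectively. In the $(u,t)$-plane the first branch is $t=0$. The second is a graph $u=h(t)$ with $h(0)=0$, because $G_1(v)\ne0$. For fixed $0<t\ll\eta$, the disc $|u|\le\eta$ therefore meets the discriminant once, transversally. Its boundary represents $j(p)$, which is thus a meridian. \qed

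\subsection{Proof of Proposition \ref{prop:adapted}}

By \cite[th.~4]{Beauville}, the image of $\Pi$ in $\Sp(\Lambda)$ is the stabilizer of a function $q\colon\Lambda\to\bbZ/2$ satisfying $q(x+y)=q(x)+q(y)+\langle x,y\rangle$. Since $\tau$ preserves $q$, we have $q(\delta)=1$. The orbit of $\delta$ contains every primitive vector with $q=1$. Indeed, this holds modulo two by Witt's theorem, and the kernel of the surjection $\Sp(\Lambda)\to\Sp(\Lambda/2\Lambda)$ is transitive on primitive vectors with a given reduction.

Write $\chi_k=\exp(2\pi i\langle v_k,-\rangle/N)$ with $v_k\in\Lambda$ and $N\ge1$. Every vector of a unimodular symplectic lattice lies in a hyperbolic plane, which splits off as an orthogonal summand. Splitting off two such planes, we find $e,f\in\Lambda$ orthogonal to $v_1$ and $v_2$ with $\langle e,f\rangle=1$. One of $e$, $f$, $e+f$ has $q=1$, so after changing the basis of their span we may assume $q(e)=1$. Choose $g\in\Pi$ with $ge=\delta$. The characters $g\chi_k$ are trivial on $\delta$ and on $gf$, and $\Lambda=\delta^\perp\oplus\bbZ\,gf$. On the group of characters trivial on these two vectors, the homomorphism $\chi\mapsto\bar\chi$ is therefore injective. In particular it preserves orders, and both claims follow. \qed

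\section{Proof of the main theorem}

\subsection{Statements}

We keep the notation of Section~\ref{sec:setup}. Let $\fm_\chi\subset\fsl(V_\chi)$ be the Lie algebra of the Zariski closure of the image of $\rho_\chi$. The main theorem will follow from two statements about the universal family.

\begin{theorem}\label{thm:distinct}
Let $\chi_1,\chi_2$ be characters of $F$ of order at least three. If $V_{\chi_1}$ and $V_{\chi_2}$ are virtually isomorphic, then $\chi_1=\chi_2$.
\end{theorem}

\begin{theorem}\label{thm:big}
If $\chi$ has order at least three, then $\fm_\chi$ is not isomorphic to a proper semisimple subalgebra of $\fe_6$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:distinct}}

By Proposition~\ref{prop:adapted} we may assume that both characters are adapted, and it suffices to prove $\bar\chi_1=\bar\chi_2$. The two projective representations are isomorphic on some finite index subgroup $P'\subset P$. The subgroup $\mu(P')\subset\Mod$ has finite index by Proposition~\ref{prop:twists}. By Proposition~\ref{prop:curves}\,(2), the filtrations of Theorem~\ref{thm:filtration} are then composition series for $P'$, with factors of dimensions $6,15,6$. By the Jordan--H\"older theorem, $W_{\bar\chi_1}$ and $W_{\bar\chi_2}$ are virtually isomorphic. Now apply Proposition~\ref{prop:curves}\,(3). \qed

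\subsection{Proof of Theorem \ref{thm:big}}

The following is all that we need to know about $\fe_6$.

\begin{lemma}\label{lem:lie}
A proper semisimple subalgebra $\fm\subset\fe_6$ contains at most one subalgebra isomorphic to $\fsl_6$.
\end{lemma}

\begin{proof}
Let $\fs$ be such a subalgebra. It projects to zero in every simple ideal of $\fm$ of rank less than five. Since $\fm$ has rank at most six, there is exactly one other simple ideal $\fm_1$, and $\fs\subset\fm_1$. We show that $\fs=\fm_1$.

If $\fm_1$ had rank six, its roots would form a proper irreducible subsystem of $E_6$ of rank six, hence of type $A_6$ or $D_6$. These root lattices have discriminants $7$ and $4$, so neither has finite index in the lattice $E_6$, whose discriminant is $3$. If $\fm_1$ had type $B_5$, $C_5$ or $D_5$, then $\fsl_6$ would have a faithful self-dual representation of dimension at most $11$. This is impossible: the only nontrivial irreducible representations in that range are $\bbC^6$ and its dual, and both would have to occur. So $\fm_1$ has type $A_5$.
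\end{proof}

Suppose that $\fm_\chi$ is isomorphic to a proper semisimple subalgebra of $\fe_6$. By Proposition~\ref{prop:adapted} we may assume that $\chi$ is adapted. Let $H$ be the Zariski closure of $\rho_\chi(j(P_\chi))$. By Theorem~\ref{thm:filtration} it preserves a subspace $W\simeq W_{\bar\chi}$ of $V_\chi$, and the homomorphism
\[ H\longrightarrow\PGL(W) \]
is surjective by Propositions~\ref{prop:twists} and~\ref{prop:curves}\,(2). By Levi's theorem, some subalgebra $\fs\subset\Lie H$ maps isomorphically onto $\fsl(W)$. Since $\tau$ commutes with $j(P)$, the element $\rho_\chi(\tau)$ centralizes $\fs$.

Now let $g\in\Pi$ be such that $g^{-1}\chi$ is also adapted. Apply the same reasoning to $g^{-1}\chi$ and transport along $g$. We find that $\rho_\chi(g\tau g^{-1})$ centralizes a copy of $\fsl_6$ in $\fm_\chi$, and this copy is $\fs$ by Lemma~\ref{lem:lie}. Thus:
\begin{equation}\label{eq:central}
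\text{if $g^{-1}\chi$ is adapted, then $\rho_\chi(g\tau g^{-1})$ centralizes $\fs$.}
\end{equation}

Take a curve $c$ as in Proposition~\ref{prop:curves}\,(1) for $\psi=\bar\chi$. By Proposition~\ref{prop:twists} there are $p\in P$ and $g\in\Pi$ with
\[ \mu(p)=T_c\qquad\text{and}\qquad j(p)=g\tau g^{-1}. \]
We check that $g^{-1}\chi$ is adapted. Put $\delta'=g\delta$. The endomorphism $j(p)-1=\pm\langle-,\delta'\rangle\delta'$ of $\Lambda$ induces $T_c-1=\pm\langle-,c\rangle c$ on $\delta^\perp/\bbZ\delta=\rH_1(C,\bbZ)$. Comparing images, and using that $c$ is primitive, we see that $\delta'$ lies in $\delta^\perp$ and lifts $\pm c$. Comparing kernels, we see that every lift of a class in $c^\perp$ is orthogonal to $\delta'$. By the choice of $c$, it follows that $\chi(\delta')=1$ and that $\chi$ has order at least three on $(\delta')^\perp$. This is what we had to check.

In particular $p\in P_\chi$, and by \eqref{eq:central} the element $\rho_\chi(j(p))\in H$ centralizes $\fs$. Its image in $\PGL(W)$ centralizes $\fsl(W)$ and so is trivial. But this image is $T_c$, which is nontrivial by the choice of $c$. \qed

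\subsection{Proof of the main theorem}

We return to the notation of Section~\ref{sec:main}. Replacing $S$ by the frame bundle of $\cE$ does not change the image of any monodromy representation, because its fibers are connected. The family is then pulled back along a morphism $S\to U$. This morphism is dominant by versality, so the image of $\pi_1(S,s)$ in $\Pi$ has finite index. Use a path in $U$ to identify $\cF_s$ with $F$, and write $\bbL|_{\cF_s}=L_\chi$. The projectivization of $\rho_s$ is the pullback of $\rho_\chi$. Statement (2) is therefore a consequence of Theorem~\ref{thm:distinct}.

\smallskip
\emph{The monodromy group.} The local system $\bbV$ is a summand of the cohomology of a smooth projective family, namely the cyclic cover of $\cF$ defined by $\bbL$. Hence $M_s^\circ$ is semisimple \cite[cor.~4.2.9]{Deligne}, and $\Lie M_s^\circ=\fm_\chi$. For the upper bound we quote two results on the Tannaka groups attached to perverse sheaves on abelian varieties by convolution.

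\begin{itemize}
\item \cite[th.~2]{Kramer}. Embed the Fano surface of a smooth cubic threefold in its Albanese variety, and let $\cK$ be the constant sheaf on the surface, placed in degree $-2$. The derived group of the identity component of the Tannaka group of $\cK$ is the simply connected group $E_6$. It acts irreducibly on the defining representation, which has dimension $27$.\smallskip

\item \cite[lemma~2.9]{LS}, see also \cite[th.~4.5]{JKLM}. Let $A$ be an abelian variety over a field $k$ of characteristic zero and $\cK$ a geometrically semisimple $\ell$-adic perverse sheaf on $A$. Let $\cL$ be the rank one sheaf attached to a Galois invariant character of $\pi_1(A_{\bar k})$, and assume $\rH^i(A_{\bar k},\cK\otimes\cL)=0$ for $i\ne0$. Then $\rH^0(A_{\bar k},\cK\otimes\cL)$ is the defining representation of the Tannaka group of $\cK_{\bar k}$, and the action of $\Gal(\bar k/k)$ on it normalizes this group.
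\end{itemize}

Apply these to the generic fiber of $\pi$, over a finite extension $k$ of $\bbC(S)$ where it has a rational point. Since $\bbL$ has finite order, we may regard it as an $\ell$-adic sheaf, and after enlarging $k$ it is the restriction of the sheaf $\cL$ attached to $\chi$. The vanishing hypothesis holds by Theorem~\ref{thm:filtration} and Proposition~\ref{prop:adapted}. We conclude that $M_s^\circ$ normalizes an irreducible subgroup $E_6\subset\GL(\bbV_s)$. Being connected, it lies in $\bbC^\times\cdot E_6$ by Schur's lemma, and being semisimple, it lies in $E_6$. Theorem~\ref{thm:big} now gives $M_s^\circ=E_6$.

\smallskip
\emph{The trace field.} We argue as in \cite{KLM}. Put $\zeta=e^{2\pi i/n}$ and $K=\bbQ(\zeta)$. The local system $\bbL^{\otimes n}$ is pulled back from one of finite order on $S$. Passing to a finite \'etale cover, which does not change $\inv(\rho_s)$, we may assume that it is trivial. Then $\bbL$ and $\bbV$ are defined over $K$, so all traces of $\rho_s$ lie in $K$.

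Let $\Gamma\subset\pi_1(S,s)$ have finite index, and suppose that the automorphism $\zeta\mapsto\zeta^a$ of $K$ fixes the traces of $\rho_s(\Gamma)$. On the cover defined by $\Gamma$, the irreducible local systems $\rR^2\pi_*\bbL$ and $\rR^2\pi_*\bbL^{\otimes a}$ then have the same traces, so they are isomorphic. Statement (2) gives $\chi^a=\chi$, that is, $a\equiv1\pmod n$. By Galois theory the traces of $\rho_s(\Gamma)$ generate $K$. Hence $\inv(\rho_s)=K$. \qed

\end{document}
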